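\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\bbox{\hfill\quad\rule{4pt}{8pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\step}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{The El-Zahar--Erd\H{o}s problem up to a quasi-polylogarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El-Zahar and Erd\H{o}s asked whether bounded clique number and very large chromatic number force two disjoint subgraphs of large chromatic number with no edges between them. Liu and Meng recently showed that they do not. We prove that the statement becomes true once the chromatic number exceeds a quasi-polylogarithmic function of the maximum degree, or of the number of vertices.

More precisely, for every $c\ge2$ there exists $C$ such that, for all $b\ge c$ and $\Delta\ge16$, every graph with clique number $\omega$, maximum degree at most $\Delta$ and chromatic number more than $b\,\omega^c\,2^{(\log\log\Delta)^C}$ has two disjoint subgraphs with no edges between them, of chromatic number at least $c$ and at least $b$. No other assumption on the graph is needed. We also prove the corresponding form of a conjecture of Nguyen, Scott and Seymour about complete pairs in tournaments, which is false as originally stated.
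\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and $\log$ is the binary logarithm. We write $|G|$, $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the number of vertices, chromatic number, clique number and stability number of $G$. For $A\subseteq V(G)$, $\chi(A)$ is the chromatic number of the subgraph induced on $A$. Two sets of vertices are {\em anticomplete} when they are disjoint and no edge has an end in each.

El-Zahar and Erd\H{o}s~\cite{elzahar} posed the following question.

\begin{thm}\label{problem}
{\bf Problem:} Fix integers $t,c\ge1$. Must every graph $G$ with $\omega(G)<t$ and with $\chi(G)$ sufficiently large have anticomplete sets $A,B$ with $\chi(A),\chi(B)\ge c$?
\end{thm}

The answer is yes for $c=2$, by a theorem of Wagon~\cite{wagon}, and for $c=3$~\cite{elzahar}. For general $c$, Nguyen, Scott and Seymour~\cite{nss} obtained $\chi(B)\ge c$ with the condition on $A$ weakened to large minimum degree. But Liu and Meng~\cite{liumeng} have now shown that the answer is no for all $c\ge7$, even for graphs of large girth.

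How badly does the statement fail? If we delete the vertices of exceptionally large degree from the graphs of~\cite{liumeng}, we obtain counterexamples with maximum degree $\Delta$ and chromatic number $\Omega(\sqrt{\log\log\Delta})$. On the other hand, a triangle-free graph can have chromatic number polynomial in its number of vertices $n$. As far as we know, no upper bound of the form $n^{o(1)}$ has been published for graphs without the pair in \ref{problem}, for any $c\ge4$, even when $t=3$. Our main result gives a much smaller bound, for every $c$.

\begin{thm}\label{main}
For every integer $c\ge2$ there exists $C$ such that the following holds for all integers $b\ge c$ and $\Delta\ge16$. If $G$ has maximum degree at most $\Delta$ and
$$\chi(G)>b\,\omega(G)^c\,2^{(\log\log\Delta)^C},$$
then there are anticomplete sets $A,B\subseteq V(G)$ with $\chi(A)\ge c$ and $\chi(B)\ge b$.
\end{thm}

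By~\cite{liumeng}, the last factor cannot be replaced by a constant when $c\ge7$. The bound is polynomial in the clique number, as Wagon's is for $c=2$. It is also linear in $b$, so when the clique number is bounded, $\chi(B)$ can be taken within a quasi-polylogarithmic factor of $\chi(G)$. We may therefore apply \ref{main} again inside $B$, and doing so $k-1$ times in all, with $\Delta=n$, yields:

\begin{thm}\label{many}
For all integers $t,c,k\ge1$ there exists $C$ such that every graph $G$ with $n\ge16$ vertices, $\omega(G)<t$ and $\chi(G)>2^{(\log\log n)^C}$ has $k$ pairwise anticomplete sets, each of chromatic number at least $c$.
\end{thm}

In particular, a graph of bounded clique number without such sets has a stable set of size $n^{1-o(1)}$. Bounds of this kind are known for graphs of bounded clique number that exclude an induced tree~\cite{trees,bb}, and more generally for degree-bounded classes~\cite{tomon}. In those classes, the graphs with no large complete bipartite subgraph have bounded average degree. The examples of Liu and Meng show that our classes do not have this property when $c\ge 7$.

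There is a parallel question for tournaments. The chromatic number of a tournament is the least number of acyclic sets that cover its vertices, and a set $A$ is {\em complete to} a disjoint set $B$ if all edges between them are directed from $A$ to $B$. Nguyen, Scott and Seymour~\cite{nss} conjectured that a tournament of sufficiently large chromatic number has such a pair with $\chi(A),\chi(B)\ge c$. This conjecture is equivalent to a positive answer to \ref{problem} for all $t,c$~\cite{tour,kn}, and so it is false. But it too holds above a quasi-polylogarithmic threshold.

\begin{thm}\label{tourmain}
For every integer $c\ge1$ there exists $C$ such that every tournament with $n\ge16$ vertices and chromatic number more than $2^{(\log\log n)^C}$ has disjoint sets $A,B$, with $A$ complete to $B$ and $\chi(A),\chi(B)\ge c$.
\end{thm}

We do not decide \ref{problem} for $4\le c\le6$, and we do not determine the best function of $\Delta$ in \ref{main}. Our proof gives $2^{O_c((\log\log\Delta)^{c^2})}$.

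Here is the idea of the proof. Suppose that $X_1,\ldots,X_c,Q$ are disjoint sets, and the density of edges between any two of them is about $\rho$, and remains so between large subsets. A random sample of $O(1/\rho)$ vertices from each $X_i$ then has chromatic number at least $c$, and is anticomplete to a constant fraction of $Q$. In general, however, two different densities are involved. The size of sample we need depends on the smallest density between large subsets, and the size we can afford depends on the degrees from $Q$. We choose a pair of large sets for which the ratio $K$ of these densities is minimum. After trying about $\log\log\Delta$ meanings of ``large'', we can arrange that all slightly smaller pairs have ratio at least about $\sqrt K$. So if $K$ is big, then every pair contains a much sparser pair, and we use these sparser pairs to shrink $Q$ until we can afford the sample.

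\section{Some lemmas}

A {\em pair} in a graph $G$, or in a set $W\subseteq V(G)$, is an ordered pair $(X,Y)$ of disjoint nonempty subsets of $V(G)$, or of $W$. Its {\em density} is the number of edges between $X$ and $Y$ divided by $|X||Y|$. We write $N(v)$ for the set of neighbours of $v$, and $[s]$ for $\{1,\ldots,s\}$.

The following structure will certify large chromatic number, both in graphs and in tournaments. A {\em $c$-frame} in $G$ is a sequence $\mu_1,\ldots,\mu_c$ of probability distributions on $V(G)$, with pairwise disjoint supports $S_1,\ldots,S_c$, such that:
\begin{itemize}
\item if $i\ne j$, and $U\subseteq S_i$ and $V\subseteq S_j$ satisfy $\mu_i(U),\mu_j(V)\ge 1/(4c)$, then there is both an edge and a non-edge between $U$ and $V$.
\end{itemize}
The {\em support} of the frame is $S_1\cup\cdots\cup S_c$. It has chromatic number at least $c$. Indeed, if we partition it into $c-1$ classes, then each $\mu_i$ gives weight at least $1/c$ to some class; two values of $i$ choose the same class, and that class is not stable.

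We will find frames by sampling. We use Hoeffding's inequality~\cite{hoeffding} in the following form: a sum of at most $s$ independent $\{0,1\}$-valued variables exceeds its mean by $x\ge0$ or more with probability at most $e^{-2x^2/s}$. The first lemma is an application of the method of Kleitman and Winston~\cite{kw}, and is in the spirit of the inheritance theorems of~\cite{gkrs}. It matters that the two samples may have very different sizes.

\begin{thm}\label{sample}
For every $\sigma\in(0,1)$ there exists $M\ge1$ with the following property. Let $0<\rho\le1$, and let $(X,Y)$ be a pair such that $(X',Y')$ has density at least $\rho$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\sigma|X|/4$ and $|Y'|\ge\sigma|Y|/4$. Let $s'\ge s\ge M/\rho$ be integers, and choose $x_1,\ldots,x_s\in X$ and $y_1,\ldots,y_{s'}\in Y$ uniformly and independently. Then with probability at least $1-e^{-\sigma^2s/16}$, for all $I\subseteq[s]$ and $J\subseteq[s']$ with $|I|\ge\sigma s$ and $|J|\ge\sigma s'$, there is an edge $x_iy_j$ with $i\in I$ and $j\in J$.
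\end{thm}
\Proof
Put $\xi=(1+\ln(4/\sigma))/M$, and choose $M$ so large that $\xi\le\sigma/2$ and
$$2(e/\xi)^{\xi s}\le e^{\sigma^2s/16}\qquad\text{for all }s\ge M.$$
For $Z\subseteq[s]$, let $Y_Z$ be the set of vertices in $Y$ with no neighbour in $\{x_i:i\in Z\}$, and let $X_Z$ be the set of vertices in $X$ with fewer than $\rho|Y_Z|$ neighbours in $Y_Z$. Call $Z$ {\em unlucky} if either
\begin{itemize}
\item $|Y_Z|<\sigma|Y|/4$, and $y_j\in Y_Z$ for at least $\sigma s'$ values of $j$; or
\item $|X_Z|<\sigma|X|/4$, and $x_i\in X_Z$ for at least $\sigma s/2$ values of $i\notin Z$.
\end{itemize}
The sets $X_Z,Y_Z$ are determined by the vertices $x_i$ with $i\in Z$. Conditioning on those vertices and applying Hoeffding's inequality, we see that a fixed set $Z$ is unlucky with probability at most $2e^{-\sigma^2s/8}$. At most $(e/\xi)^{\xi s}$ subsets of $[s]$ have size at most $\xi s$. So with probability at least $1-e^{-\sigma^2s/16}$, none of them is unlucky.

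It remains to show that if some $I,J$ violate the conclusion, then there is an unlucky set of size at most $\xi s$. Start with $Z=\emptyset$. While $|Y_Z|\ge\sigma|Y|/4$ and some $i\in I$ has $x_i\notin X_Z$, add such an $i$ to $Z$. Each addition multiplies $|Y_Z|$ by at most $1-\rho$, so the process ends with
$$|Z|\le1+\ln(4/\sigma)/\rho\le\xi s.$$
Since $Z\subseteq I$, we have $y_j\in Y_Z$ for all $j\in J$. Thus $Z$ is unlucky if $|Y_Z|<\sigma|Y|/4$. Otherwise $x_i\in X_Z$ for all $i\in I$. The pair $(X_Z,Y_Z)$ has density less than $\rho$, so $|X_Z|<\sigma|X|/4$; and since $|I\setminus Z|\ge\sigma s/2$, again $Z$ is unlucky. This completes the proof of \ref{sample}.~\bbox

\begin{thm}\label{frame}
For every integer $c\ge2$ and every $L\ge1$ there exists $\varepsilon\in(0,1/2]$ with the following property. Let $X_1,\ldots,X_c,Q$ be disjoint nonempty sets of vertices of a graph, and let $\rho_1,\ldots,\rho_c\in(0,\varepsilon]$. Suppose that:
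\begin{itemize}
\item if $i<j$, and $X'\subseteq X_i$ and $Y'\subseteq X_j$ satisfy $|X'|\ge|X_i|/(16c)$ and $|Y'|\ge|X_j|/(16c)$, then the density of $(X',Y')$ is at least $\max(\rho_i,\rho_j)$ and at most $1/2$; and
\item for each $i$, the density of $(X_i,Q)$ is at most $L\rho_i$.
\end{itemize}
Then some $B\subseteq Q$ with $|B|\ge\varepsilon|Q|$ is anticomplete to the support of a $c$-frame.
\end{thm}
\Proof
Let $\sigma=1/(4c)$, let $M$ be as in \ref{sample}, and let $\delta=4^{-4cLM-1}$. Choose $\varepsilon>0$ with
$$\varepsilon\le\min(\delta,1/(8cL))\qquad\text{and}\qquad c^2e^{-\sigma^2M/(16\varepsilon)}<\delta.$$
Let $s_i=\lceil M/\rho_i\rceil\le2M/\rho_i$. For each $i$, choose a sequence of $s_i$ vertices from $X_i$, all uniformly and independently, and let $\mu_i(v)$ be the proportion of its terms that equal $v$.

For $i<j$ we have $\min(s_i,s_j)\ge M/\max(\rho_i,\rho_j)\ge M/\varepsilon$. So \ref{sample} applies to the samples from $X_i$ and $X_j$, with $\rho=\max(\rho_i,\rho_j)$, both in the graph and in its complement. Hence the probability that $\mu_1,\ldots,\mu_c$ is not a $c$-frame is less than $\delta$.

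Let $B$ be the set of vertices in $Q$ adjacent to no sampled vertex. For $q\in Q$ put $p_i(q)=|N(q)\cap X_i|/|X_i|$. The average of $\sum_is_ip_i(q)$ over $q\in Q$ is at most $2cLM$, so this sum is at most $4cLM$ for at least half of the vertices $q$. For each such $q$ we have $p_i(q)\le4cL\rho_i\le1/2$ for all $i$. Since $1-p\ge4^{-p}$ for $0\le p\le1/2$, the probability that $q\in B$ is
$$\prod_i(1-p_i(q))^{s_i}\ge4^{-4cLM}=4\delta.$$
Thus $|B|$ has expectation at least $2\delta|Q|$, and so $|B|\ge\delta|Q|$ with probability at least $\delta$. Consequently some outcome gives both a frame and a large enough set $B$, as \ref{frame} requires.~\bbox

Next we introduce the two densities mentioned in the introduction. The {\em ceiling} of a pair $(X,Y)$ is
$$d(X,Y)=\max_{y\in Y}\frac{|N(y)\cap X|}{|X|}.$$
It is at least the density of the pair. It does not increase when $Y$ is replaced by a subset, and it increases by a factor of at most $1/\beta$ when $X$ is replaced by a subset of size at least $\beta|X|$. For $\theta,\gamma\in(0,1)$, the {\em floor} of $(X,Y)$ is
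$$f_{\theta,\gamma}(X,Y)=\min\{d(X',Y'):X'\subseteq X,\ Y'\subseteq Y,\ |X'|\ge\theta|X|,\ |Y'|\ge\gamma|Y|\}.$$
Thus the floor is at most the ceiling. In our application $\theta$ will be a constant, and $\gamma$ may be far smaller.

\begin{thm}\label{choose}
Let $0<\gamma\le\theta\le1/3$ and $\Delta\ge16$, and let $t\ge1$ and $\lambda\ge\log\log\Delta$ be integers. Let $G$ have maximum degree at most $\Delta$, and let $W\subseteq V(G)$ with $|W|\ge2$. Suppose that no two subsets of $W$, both of size at least $\gamma^{t(\lambda+1)+2}|W|$, are anticomplete. Then there exist $m\ge\gamma^{t\lambda+1}|W|$ and $K\ge1$ such that:
\begin{itemize}
\item some pair $(X,Y)$ in $W$ with $|X|,|Y|\ge m$ satisfies $f_{\theta,\gamma}(X,Y)=d(X,Y)/K>0$; and
\item every pair $(X,Y)$ in $W$ with $|X|,|Y|\ge\gamma^tm$ satisfies $f_{\theta,\gamma}(X,Y)\le d(X,Y)/\sqrt{K/2}$.
\end{itemize}
\end{thm}
\Proof
For $0\le j\le\lambda+1$ let $m_j=\gamma^{tj+1}|W|$. Let $(X,Y)$ be a pair in $W$ with $|X|,|Y|\ge m_{\lambda+1}$. By hypothesis there is an edge between any two sets $X',Y'$ as in the definition of its floor, so its floor is at least $1/|X|$. Its ceiling is at most $\Delta/|X|$. Hence the ratio of its ceiling to its floor lies between $1$ and $\Delta$.

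Let $K_j$ be the minimum of this ratio over all pairs in $W$ with both sets of size at least $m_j$. There are such pairs, since $\lfloor|W|/2\rfloor\ge|W|/3\ge m_0$. If $K_{j+1}<\sqrt{K_j/2}$ for all $j$ with $0\le j\le\lambda$, then $K_\lambda\le\Delta^{2^{-\lambda}}\le2$, and so $K_{\lambda+1}<1$, which is impossible. So $K_{j+1}\ge\sqrt{K_j/2}$ for some $j\le\lambda$, and then $m=m_j$ and $K=K_j$ satisfy \ref{choose}.~\bbox

A low floor says only that a small part of $X$ is sparse to a small part of $Y$. The last lemma shows that if all floors are low, then nearly the whole of $X$ is sparse to a single part of $Y$.

\begin{thm}\label{cover}
Let $\theta,\gamma,\beta\in(0,1)$ and $k>0$, and let $u\ge1/(\theta\beta)$. Let $(X,Y)$ be a pair such that $f_{\theta,\gamma}(X',Y')\le d(X',Y')/k$ whenever $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\beta|X|$ and $|Y'|\ge\gamma^u|Y|$. Then there exist $X^*\subseteq X$ and $Y^*\subseteq Y$ with
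$$|X^*|\ge(1-\beta)|X|,\qquad|Y^*|\ge\gamma^u|Y|,\qquad d(X^*,Y^*)\le\frac{d(X,Y)}{\beta k}.$$
\end{thm}
\Proof
Write $D=d(X,Y)/(\beta k)$. Take $p\ge0$ as large as possible such that there are disjoint sets $Z_1,\ldots,Z_p\subseteq X$, each of size at least $\theta\beta|X|$, and a set $Y^*\subseteq Y$ of size at least $\gamma^p|Y|$, with $d(Z_i,Y^*)\le D$ for all $i$. Then $p\le u$. Let $X^*=Z_1\cup\cdots\cup Z_p$ and $X'=X\setminus X^*$.

If $|X'|\ge\beta|X|$, then $d(X',Y^*)\le d(X,Y)/\beta$, and so $f_{\theta,\gamma}(X',Y^*)\le D$. Two sets attaining this floor can serve as $Z_{p+1}$ and as a new $Y^*$, contrary to the choice of $p$. So $|X^*|>(1-\beta)|X|$. Each vertex in $Y^*$ has at most $D|Z_i|$ neighbours in each $Z_i$, and therefore at most $D|X^*|$ neighbours in $X^*$. This gives \ref{cover}.~\bbox

\section{The main proofs}

Both \ref{main} and \ref{tourmain} will be deduced from the following statement, which does not mention colouring.

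\begin{thm}\label{core}
For every integer $c\ge2$ there exists $C\ge1$ with the following property. Let $\Delta\ge16$ and $F=2^{(\log\log\Delta)^C}$. Let $G$ be a graph with at least one edge, and with maximum degree at most $\min(\Delta,|G|/F)$. Then either
\begin{itemize}
\item there are two anticomplete sets, both of size at least $|G|/F$; or
\item some set of size at least $|G|/F$ is anticomplete to the support of a $c$-frame.
\end{itemize}
\end{thm}
\Proof
Define
$$\theta=\frac1{32c},\quad r=c^2,\quad\beta=\frac1{4r},\quad u=\frac1{\theta\beta},\quad t=2ru+1,\quad L=2(2/\beta^2)^r,$$
and let $\varepsilon$ be given by \ref{frame} for $c$ and $L$. These numbers depend only on $c$. Let $\lambda=\lceil\log\log\Delta\rceil$ and $a=t(\lambda+1)$. Set $\gamma_r=\theta^2$, and $\gamma_{i-1}=\gamma_i^{a+1}$ for $i=r,\ldots,1$. By downward induction on $i$,
$$\prod_{h=i+1}^r\gamma_h^a=\gamma_i/\theta^2\qquad(0\le i\le r).\eqno(*)$$
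Now $\log(1/\gamma_0)=2(a+1)^r\log(1/\theta)=O_c((\log\log\Delta)^r)$, and $\log\log\Delta\ge2$. So we can choose $C$, depending only on $c$, such that $F\ge1/(\varepsilon\gamma_0^2)$.

Let $G$ be as in the statement and let $n=|G|$. Since $G$ has an edge, $n\ge F$. We assume that the first outcome fails. In particular, no two sets of size at least $\gamma_0^2n$ are anticomplete.

Let $W_0=V(G)$. For $i=1,\ldots,r$ in turn, apply \ref{choose} to $W_{i-1}$ with $\gamma=\gamma_i$. Let $m_i,K_i$ be the resulting numbers, and let $(X_i,W_i)$ be the pair given by its first conclusion. Thus
$$|X_i|,|W_i|\ge m_i\ge\gamma_i^{t\lambda+1}|W_{i-1}|\ge\gamma_i^a|W_{i-1}|.$$
The hypotheses of \ref{choose} hold at each stage, because these inequalities for the earlier stages, together with $(*)$, give $|W_{i-1}|\ge\gamma_0n\ge2$ and $\gamma_i^{a+2}|W_{i-1}|\ge\gamma_i^2\gamma_0n\ge\gamma_0^2n$.

The sets $X_1,\ldots,X_r,W_r$ are pairwise disjoint, and by $(*)$,
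$$X_j\subseteq W_i\quad\text{and}\quad|X_j|\ge\gamma_i|W_i|/\theta^2\qquad(0\le i<j\le r).\eqno(**)$$
Write $d_i=d(X_i,W_i)$ and $f_i=f_{\theta,\gamma_i}(X_i,W_i)$, so that $f_i=d_i/K_i>0$.

\step{1}{Each $d_i$ is at most $\varepsilon$. Moreover, if $1\le i<j\le r$, and $X'\subseteq X_i$ and $Y'\subseteq X_j$ satisfy $|X'|\ge\theta|X_i|$ and $|Y'|\ge\theta|X_j|$, then the density of $(X',Y')$ is between $f_i/2$ and $\varepsilon$.}
By $(**)$ we have $\theta|X_i|\ge\gamma_0n$, and every vertex has degree at most $n/F\le\varepsilon\gamma_0n$. This gives both upper bounds. By the definition of the floor, fewer than $\gamma_i|W_i|$ vertices in $W_i$ have fewer than $f_i|X'|$ neighbours in $X'$. But $Y'\subseteq W_i$ and $|Y'|\ge2\gamma_i|W_i|$, by $(**)$. So at least half of the vertices in $Y'$ have at least $f_i|X'|$ neighbours in $X'$, and (1) follows.

\step{2}{There exist $Q\subseteq W_r$ with $|Q|\ge\gamma_0n$, and $X_j^*\subseteq X_j$ with $|X_j^*|\ge|X_j|/2$ for each $j\in[r]$, such that
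$$d(X_j^*,Q)\le\frac L2\cdot\frac{d_j}{K_1K_2\cdots K_j}\qquad(1\le j\le r).$$}
Start with $Q=W_r$ and $X_j^*=X_j$, so that $d(X_j^*,Q)\le d_j$. We shrink these sets in rounds, numbered $i=r,r-1,\ldots,1$. In round $i$, for each $j\ge i$, we do the following twice: apply \ref{cover} to $(X_j^*,Q)$ with $\gamma=\gamma_i$ and $k=\sqrt{K_i/2}$, and replace $X_j^*$ and $Q$ by the subsets obtained.

Let us check that \ref{cover} applies. Each $X_j^*$ is shrunk at most $2r$ times, so its size is always at least $(1-\beta)^{2r}|X_j|\ge|X_j|/2$. Round $h$ has at most $2r$ applications, and so it multiplies $|Q|$ by at least $\gamma_h^{2ru}=\gamma_h^{t-1}$. Hence, at the start of round $i$,
$$|Q|\ge|W_r|\prod_{h>i}\gamma_h^{t-1}\ge|W_i|\prod_{h>i}\gamma_h^{(t\lambda+1)+(t-1)}=|W_i|\prod_{h>i}\gamma_h^a\ge\gamma_i|W_i|.$$
It follows that, throughout round $i$, every set $Y'$ in the hypothesis of \ref{cover} has size at least $\gamma_i^{2ru+1}|W_i|\ge\gamma_i^tm_i$. Also, $|X_j|\ge\gamma_im_i$ for all $j\ge i$, and $\beta/2\ge\theta^2\ge\gamma_i$. So every set $X'$ in that hypothesis has size at least $\beta|X_j|/2\ge\gamma_i^tm_i$. Each such $(X',Y')$ is a pair in $W_{i-1}$, and so the second conclusion of \ref{choose} supplies the hypothesis of \ref{cover}.

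The same calculation with $i=0$ shows that $|Q|\ge\gamma_0n$ at the end. For $i\le j$, the two applications to $X_j^*$ in round $i$ multiply $d(X_j^*,Q)$ by at most $2/(\beta^2K_i)$, and no application to another set increases $d(X_j^*,Q)$. Since $(2/\beta^2)^j\le L/2$, we obtain (2).

\bigskip

There are now two cases. Suppose first that for some $i$ there is a set $J$ of $c$ indices $j>i$, each with $f_j\ge d_i$. We apply \ref{frame} to the sets $X_j\;(j\in J)$, with $X_i$ in the role of $Q$ and with all the parameters $\rho_j$ equal to $d_i/2$. Its first hypothesis holds by (1). Its second holds because $X_j\subseteq W_i$, so that the density between $X_i$ and $X_j$ is at most $d_i\le L\rho_j$. We obtain a set of size at least $\varepsilon|X_i|\ge\varepsilon\gamma_0n\ge n/F$ that is anticomplete to the support of a $c$-frame.

So we may assume that for each $i$, at most $c-1$ indices $j>i$ have $f_j\ge d_i$. Repeatedly select the least remaining index $i\in[r]$, and discard it and these indices $j$. Since $r=c^2$, we select a set $I$ of $c$ indices such that $f_j<d_i$ for all $i<j$ in $I$. For $j\in I$ define
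$$\rho_j=\tfrac12\min\{f_i:i\in I,\ i\le j\}.$$
We apply \ref{frame} to the sets $X_j^*\;(j\in I)$ and $Q$ from (2). If $i<j$ are in $I$, then $\max(\rho_i,\rho_j)=\rho_i\le f_i/2$. Since $|X_j^*|/(16c)\ge\theta|X_j|$ for all $j$, the first hypothesis of \ref{frame} follows from (1). For the second, let $j\in I$. By (2),
$$d(X_j^*,Q)\le\frac L2\cdot\frac{f_j}{K_1\cdots K_{j-1}}.$$
The last fraction is at most $f_j$, and for each $i\in I$ with $i<j$ it is at most $f_j/K_i<d_i/K_i=f_i$. Hence $d(X_j^*,Q)\le L\rho_j$, as required. So again some set of size at least $\varepsilon\gamma_0n\ge n/F$ is anticomplete to the support of a $c$-frame. This completes the proof of \ref{core}.~\bbox

We can now deduce \ref{main}, which we repeat for convenience.

\begin{thm}\label{main2}
For every integer $c\ge2$ there exists $C$ such that the following holds for all integers $b\ge c$ and $\Delta\ge16$. If $G$ has maximum degree at most $\Delta$, and has no anticomplete sets $A,B$ with $\chi(A)\ge c$ and $\chi(B)\ge b$, then $\chi(G)\le b\,\omega(G)^c\,2^{(\log\log\Delta)^C}$.
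\end{thm}
\Proof
Let $F$ be the number given by \ref{core} for $c$ and $\Delta$.

\step{1}{For each integer $w\ge1$, every induced subgraph $H$ of $G$ with $\omega(H)\le w$ satisfies $|H|\le bF^{w-1}\alpha(H)$.}
This is clear if $H$ has no edges, so we assume that it has an edge, and use induction on $w$. Suppose that $|H|>bF^{w-1}\alpha(H)$. The inductive hypothesis, applied to neighbourhoods, shows that $H$ has maximum degree at most $bF^{w-2}\alpha(H)<|H|/F$. So \ref{core} applies to $H$. But $|H|/F>b\,\alpha(H)$, and so every subset of $V(H)$ of size at least $|H|/F$ has chromatic number more than $b$. Since $b\ge c$, and the support of a $c$-frame has chromatic number at least $c$, both outcomes of \ref{core} contradict the hypothesis. Thus (1) holds.

\bigskip

Put $h=bF^c$. Removing large stable sets one at a time would now cost a factor of $\log|G|$. To pay only $\log\Delta$, we use the hypothesis a second time.

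\step{2}{Every induced subgraph $H$ of $G$ with $\omega(H)<c$ satisfies $\chi(H)\le2h\log\Delta$.}
Let $U$ be a largest subset of $V(H)$ with $\chi(U)<c$, and let $R=V(H)\setminus U$. We may assume that $R\ne\emptyset$. By (1), every subset $X$ of $R$ includes a stable set of size at least $|X|/h$. So by removing $k=\lceil h\ln(\Delta+1)\rceil$ stable sets from $R$, we can leave a set $B$ with
$$|B|\le(1-1/h)^k|R|<|R|/(\Delta+1).$$
Let $A$ be the set of vertices in $V(H)\setminus B$ with no neighbour in $B$. Then $|A|\ge|H|-(\Delta+1)|B|>|U|$, and so $\chi(A)\ge c$. Since $A$ is anticomplete to $B$, it follows that $\chi(B)<b$. Therefore
$$\chi(H)\le c+k+b\le h(3+\ln(\Delta+1))\le2h\log\Delta,$$
which is (2).

\bigskip

The passage to arbitrary clique number follows Wagon~\cite{wagon} and El-Zahar and Erd\H{o}s~\cite{elzahar}. Let $K$ be a maximum clique of $G$. For each nonempty $T\subseteq K$ with $|T|\le c$ we define a set $V_T$.
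\begin{itemize}
\item If $|T|=c$, let $V_T$ be the set of vertices outside $K$ with no neighbour in $T$. It is anticomplete to $T$, so $\chi(V_T)<b$.
\item If $|T|<c$, let $V_T$ be the set of all vertices $v$ with $K\setminus N(v)=T$. Every clique in $V_T$ can be extended by adding $K\setminus T$, and so has size at most $|T|$. Hence $\chi(V_T)\le2h\log\Delta$, by (2).
\end{itemize}
There are at most $\omega(G)^c$ of these sets. They cover $V(G)$, because $K\setminus N(v)$ is nonempty for every vertex $v$, and equals $\{v\}$ when $v\in K$. Consequently
$$\chi(G)\le b\,\omega(G)^c\cdot2F^c\log\Delta.$$
Since $\log\log\Delta\ge2$, we have $2F^c\log\Delta\le2^{(\log\log\Delta)^C}$ for some $C$ depending only on $c$. This completes the proof of \ref{main2}.~\bbox

\section{Tournaments}

Given a linear ordering of the vertices of a tournament, its {\em backedge graph} joins two vertices when the edge between them is directed from the later to the earlier. We will apply \ref{core} to a backedge graph, and for that we need a sparse one. The next result is the tournament form of a theorem of Fox and Sudakov~\cite{fs}, based on an embedding argument of Erd\H{o}s and Hajnal~\cite{eh}. The argument is standard, and we include it for completeness.

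\begin{thm}\label{order}
For every tournament $H$ there exists $C_H$ with the following property. Let $0<\varepsilon\le1/2$, and let $T$ be a non-null tournament containing no copy of $H$. Then some $W\subseteq V(T)$ with $|W|\ge2^{-C_H(\log(1/\varepsilon))^2}|T|$ has an ordering whose backedge graph has maximum degree at most $\varepsilon|W|$.
\end{thm}
\Proof
Let $V(H)=[h]$, and put $\eta=\varepsilon/16$ and $\delta=\eta^h/(4h^2)$.

\step{1}{Every $U\subseteq V(T)$ with $|U|\ge h$ includes disjoint sets $X,Y$ of size at least $2\delta|U|$, such that either every vertex in $X$ has at most $\eta|Y|$ out-neighbours in $Y$, or every vertex in $X$ has at most $\eta|Y|$ in-neighbours in $Y$.}
Take disjoint sets $U_1,\ldots,U_h\subseteq U$ of size at least $|U|/(2h)$, and try to embed the vertices of $H$ in order. At step $i$, look for $x\in U_i$ such that, for every $j>i$, at least $\eta|U_j|$ vertices of $U_j$ are joined to $x$ in the direction that $H$ prescribes for $i,j$. If there is one, embed $i$ as $x$, and replace each $U_j$ with $j>i$ by the set of those vertices. Since $T$ contains no copy of $H$, some step $i<h$ fails. Then at least $|U_i|/h$ vertices of $U_i$ fail for the same $j$. Let $X$ be the set of them, and let $Y=U_j$. Both have size at least $\eta^h|U|/(2h^2)$, and so (1) holds.

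\step{2}{For all integers $k\ge0$ and $m\ge1$, every $U\subseteq V(T)$ with $|U|\ge\delta^{-k}m$ includes a set of size $2^km$ with an ordering whose backedge graph has at most $(2^{-k}+2\eta)(2^km)^2/2$ edges.}
This is trivial for $k=0$, and we use induction on $k$. Let $X,Y$ be as in (1), and call an edge between them {\em rare} if it has the direction that (1) restricts. Let $s=2^{k-1}m$, and apply the inductive hypothesis to $X$, obtaining an ordered set $X'$ of size $s$. At least half of the vertices in $Y$ are joined to $X'$ by at most $2\eta s$ rare edges. Apply the inductive hypothesis to the set of these vertices, obtaining an ordered set $Y'$ of size $s$. Concatenate the two orderings so that the backedges between $X'$ and $Y'$ are the rare edges. The total number of backedges is at most
$$(2^{1-k}+2\eta)s^2+2\eta s^2=(2^{-k}+2\eta)(2s)^2/2,$$
which gives (2).

\bigskip

Let $k=\lceil\log(8/\varepsilon)\rceil$. Since $\log(1/\delta^k)=O_H((\log(1/\varepsilon))^2)$, it suffices to find $W$ of size at least $\delta^k|T|$. If $\delta^k|T|<1$, a single vertex will do. Otherwise apply (2) with $m=\lfloor\delta^k|T|\rfloor$. We obtain an ordered set $W'$ of size $2^km\ge2\delta^k|T|$, whose backedge graph has average degree at most $\varepsilon|W'|/4$. At least half of its vertices have degree at most $\varepsilon|W'|/2$, and they form a set $W$ satisfying \ref{order}.~\bbox

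We also need a small observation.

\begin{thm}\label{halves}
Let $U,V$ be disjoint nonempty finite sets whose elements have positive weights, and let $U\cup V$ be linearly ordered. Then there exist $U'\subseteq U$ and $V'\subseteq V$, with at least half the weight of $U$ and of $V$ respectively, such that one of $U',V'$ entirely precedes the other.
\end{thm}
\Proof
Take the shortest initial segment that contains at least half the weight of one of the two sets, say $U$. Its last element is in $U$, so it contains less than half the weight of $V$. Let $U'$ be the part of $U$ inside the segment, and let $V'$ be the part of $V$ outside it.~\bbox

Finally we prove \ref{tourmain}, in the following form. This is where the non-edges in the definition of a frame are used.

\begin{thm}\label{tourmain2}
For every integer $c\ge1$ there exists $C$ with the following property. Let $T$ be a tournament with $n\ge16$ vertices, in which no set of chromatic number at least $c$ is complete to another such set. Then $\chi(T)\le2^{(\log\log n)^C}$.
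\end{thm}
\Proof
Fix a tournament $H$ with $\chi(H)\ge2c$ (a large random tournament will do), and let $h=|H|$. Let $F$ be given by \ref{core} with $2c$ in place of $c$ and with $\Delta=n$. Let $C_H\ge0$ be as in \ref{order}, and put
$$\delta=2^{-C_H(\log F)^2},\qquad R=2^{h+1}cF/\delta.$$
We will show that every nonempty $X\subseteq V(T)$ includes an acyclic set of size at least $|X|/R$. Removing such sets repeatedly then gives $\chi(T)\le R\ln n+1$, which is at most $2^{(\log\log n)^C}$ for some $C$ depending only on $c$.

Suppose that $X$ includes no such set. Then $|X|>R\ge2h$. Call a subset of $X$ {\em big} if it has size at least $c|X|/R$. Every big set has chromatic number more than $c$.

\step{1}{The tournament induced on $X$ contains no copy of $H$.}
Suppose that $Z\subseteq X$ induces a copy. Then at least $(|X|-h)/2^h\ge|X|/2^{h+1}$ vertices of $X\setminus Z$ have the same out-neighbours in $Z$, and these vertices form a big set $B$. Now $Z$ is the union of a set that is complete to $B$ and a set to which $B$ is complete. One of the two has chromatic number at least $c$, a contradiction. So (1) holds.

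\bigskip

By (1) and \ref{order}, some $W\subseteq X$ with $|W|\ge\delta|X|$ has an ordering whose backedge graph $G$ has maximum degree at most $|W|/F$. Every subset of $W$ of size at least $|W|/(2F)$ is big. In particular $W$ is not acyclic, so $G$ has an edge, and \ref{core} applies to $G$.

Suppose that two sets of size at least $|W|/F$ are anticomplete in $G$. By \ref{halves}, they have big subsets of which one precedes the other. The first is then complete to the second in $T$, a contradiction. So $G$ has a $2c$-frame $\mu_1,\ldots,\mu_{2c}$ whose support $S$ is anticomplete in $G$ to a set $B$ with $|B|\ge|W|/F$.

\step{2}{The tournament induced on $S$ has chromatic number at least $2c$.}
If not, there are an acyclic set $Z\subseteq S$ and distinct $i,j$ with $\mu_i(Z),\mu_j(Z)\ge1/(2c)$. Let $U,V$ be the intersections of $Z$ with the supports of $\mu_i,\mu_j$, weighted by these distributions. Apply \ref{halves} twice, first for the ordering of $Z$ in which all its edges point forwards, and then for the ordering of $W$. We obtain $U'\subseteq U$ and $V'\subseteq V$ with $\mu_i(U'),\mu_j(V')\ge1/(8c)$, such that one of them is complete to the other in $T$, and one of them precedes the other in $W$. Thus $G$ contains either all or none of the possible edges between $U'$ and $V'$. This contradicts the definition of a $2c$-frame, and (2) follows.

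\bigskip

Let $v$ be a median vertex of $B$ in the ordering of $W$. Let $B^-$ consist of $v$ and the vertices of $B$ before it, and let $B^+$ consist of $v$ and the vertices of $B$ after it. Both sets are big. Let $S^-$ and $S^+$ be the sets of vertices of $S$ before and after $v$. Since $S$ and $B$ are anticomplete in $G$, in the tournament $S^-$ is complete to $B^+$, and $B^-$ is complete to $S^+$. By (2), one of $S^-,S^+$ has chromatic number at least $c$. This contradiction completes the proof of \ref{tourmain2}.~\bbox

\end{document}
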